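# The Lane–Emden equation in a half-space: fractional and polyharmonic Liouville theorems for every exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Dirichlet problem for $(-\Delta)^su=u^p$ in a half-space has no bounded positive solution, for every $s\in(0,1)$, every $p>1$ and every dimension. It is enough that the solution be bounded on strips, or monotone in the normal direction. The proof also covers the polyharmonic Dirichlet problem and Lane–Emden systems. It uses a reflection and truncation argument resembling that of Felmer and Wang, and a growth estimate for monotone solutions.

## 1. The problem and the results

Let $N\ge1$, $H=\{x=(x',x_N)\in\mathbb R^N:x_N>0\}$, $e=(0,\dots,0,1)$ and $\Sigma_\lambda=\{0<x_N<\lambda\}$. A function on $H$ is *strip-bounded* if it is bounded on every $\Sigma_\lambda$. It is *monotone* if it is nondecreasing in $x_N$. We study

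$$(-\Delta)^su=f(u),\quad u\ge0\quad\text{in }H,\qquad\text{with zero Dirichlet data}.\tag{1}$$

The operator has symbol $|\xi|^{2s}$, and solutions are understood as follows.

* If $0<s<1$: $u\in C(\mathbb R^N)$, $u=0$ outside $H$, $\int u\,(1+|x|)^{-N-2s}dx<\infty$, and the equation holds in distributions in $H$.
* If $s=1$: $u\in C^2(H)\cap C(\overline H)$ and $u=0$ on $\partial H$.
* If $s=m\in\{2,3,\dots\}$: $u\in C^{2m}(\overline H)$ and $u=\partial_Nu=\dots=\partial_N^{m-1}u=0$ on $\partial H$. No global bound on $u$ or its derivatives is implied.

For $f(u)=u^p$, bounded solutions of (1) are the possible boundary blow-up profiles of superlinear Dirichlet problems. The question is whether a nontrivial one exists for some $p>1$.

### Best previous results

The literature is quoted from memory. Put $p_s(n)=\frac{n+2s}{n-2s}$ if $n>2s$, and $p_s(n)=\infty$ otherwise.

**The Laplacian.** Gidas and Spruck [GS] proved nonexistence for $p\le p_1(N)$. For bounded solutions, Dancer [D] reached $p<p_1(N-1)$, and Farina [F] reached the Joseph–Lundgren exponent of dimension $N-1$. Chen, Lin and Zou [CLZ] then covered all $p>1$. Dupaigne, Sirakov and Souplet [DSS] extended this to monotone solutions, and hence to strip-bounded ones. Li and Souplet [LS] treated strip-bounded solutions of the Lane–Emden system with both exponents larger than $1$.

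**The fractional Laplacian.** Nonexistence is known for $p\le p_s(N)$; see Chen, Fang and Yang [CFY]. For bounded solutions, Fall and Weth [FaW] and Quaas and Xia [QX] reached $p<p_s(N-1)$. They prove monotonicity and let $x_N\to\infty$, which gives an entire solution in $\mathbb R^{N-1}$. That limit is stable, so the classification of Dávila, Dupaigne and Wei [DDW] carries the reduction up to the fractional Joseph–Lundgren threshold of dimension $N-1$. In high dimensions this still leaves all large $p$ open.

**The polyharmonic Dirichlet problem.** Reichel and Weth [RW] proved nonexistence of bounded solutions for $p\le p_m(N)$; see also Fang and Chen [FC]. Reduction to $\mathbb R^{N-1}$ again requires an upper bound on $p$ in high dimensions.

For $s\ne1$ I know of no result covering all exponents in all dimensions. The proofs in [CLZ, DSS] show that $u$ is convex in $x_N$, using the second-order maximum principle. For $s<1$ this convexity is incompatible with the boundary behaviour $u\sim x_N^s$. For $s\ge2$ that maximum principle is unavailable.

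### What is new

We assume

$$f\in C^1([0,\infty)),\qquad f>0\text{ on }(0,\infty),\qquad f(r)/r^p\text{ is nondecreasing for some }p>1.\tag{F}$$

This includes $f(r)=r^p$ for every $p>1$, and it does not require convexity. It implies that $f$ is increasing, that $f(0)=f'(0)=0$, and that $f(r)\ge f(1)r^p$ for $r\ge1$.

**Theorem 1.** *Let $N\ge1$ and $s\in(0,1)\cup\mathbb N$, and assume (F). Every solution of (1) that is strip-bounded or monotone vanishes identically. In particular, the Dirichlet problem for $(-\Delta)^su=u^p$ in $H$ has no bounded positive solution for any $p>1$.*

We deduce this from a statement valid for every real order. Define

$$\Phi(a,b)=\kappa\int_0^b\frac{z^{s-1}\,dz}{(a+z)^{N/2}},\qquad \kappa=\frac{\Gamma(N/2)}{4^s\pi^{N/2}\Gamma(s)^2},$$

$$G(x,y)=\Phi(|x-y|^2,4x_Ny_N),\qquad Gg(x)=\int_HG(x,y)g(y)\,dy .$$

The kernel $G$ is the Boggio–Riesz Green function of $H$.

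**Theorem 2.** *Let $s>0$ and assume (F). If $u\in C(H)$ is nonnegative, satisfies $u=G[f(u)]$, and is strip-bounded or monotone, then $u\equiv0$.*

**Theorem 3.** *Let $s_1,s_2\in(0,1]$ and $p,q>0$ with $pq>1$. Let $u,v\ge0$ solve*
$$(-\Delta)^{s_1}u=v^p,\qquad(-\Delta)^{s_2}v=u^q\quad\text{in }H$$
*with zero Dirichlet data. Suppose that either (a) $u,v$ are monotone, or (b) $u,v$ are strip-bounded and $p,q\ge1$. Then $u\equiv v\equiv0$.*

To my knowledge, Theorem 3(a) is new even for $s_1=s_2=1$. Nothing is claimed about solutions that are neither monotone nor strip-bounded. As far as I know, that case is open for supercritical $p$ even for the Laplacian.

### The method

Felmer and Wang [FeW] prove symmetry in balls by truncating the difference between $u$ and its reflection to the set where it has the wrong sign. Pairing each point with its mirror image shows that the discarded part has a favourable sign. An $L^\infty$ estimate on small sets then shows that the truncation vanishes.

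In Section 3 we apply a similar argument to the Green kernel and keep a positive remainder. This gives monotonicity. Monotonicity itself is known in many cases [FaW, QX, BDGQ], and I recall a recent preprint of W. Chen, Y. Guo and L. Wu on the strip-bounded fractional case. Reflection inequalities for Boggio's kernel appear in [BGW, RW].

The main new step is in Section 4. There the same remainder forces every positive monotone solution to satisfy
$$x_N\,\partial_Nu\ge\gamma u,\qquad\gamma=\gamma(N,s,p)>0.$$
Such growth is impossible for a superlinear equation. No Liouville theorem in $\mathbb R^{N-1}$ is used, so no critical exponent appears.

## 2. The kernel

Fix $s>0$. We use five elementary facts.

**(K1)** $\Phi$ decreases in $a$ and increases in $b$. If $a\le a'$, then $\Phi(a,b)-\Phi(a',b)$ is nondecreasing in $b$.

**(K2)** If $\theta\ge1$ and $a'\le\theta^2a$, then $\Phi(a,b)\le\theta^N\Phi(a',b)$.

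Both follow by comparing integrands.

**(K3)** For $a,b>0$,
$$s\Big(\frac a{a+b}\Big)^{N/2}\le\frac{b\,\partial_b\Phi(a,b)}{\Phi(a,b)}\le s .$$

Indeed, $b\,\partial_b\Phi=\kappa b^s(a+b)^{-N/2}$, while $\frac\kappa s b^s(a+b)^{-N/2}\le\Phi\le\frac\kappa sb^sa^{-N/2}$.

**(K4)** For $\Lambda>0$, the function $k_\Lambda(\xi)=\Phi(|\xi|^2,4\Lambda^2)\mathbf 1_{\{|\xi_N|\le\Lambda\}}$ belongs to $L^1(\mathbb R^N)$.

Indeed, integrating $(|\xi|^2+z)^{-N/2}$ in $\xi'$ gives $C(\xi_N^2+z)^{-1/2}$. The integral of this over $|\xi_N|\le\Lambda$ is $O(1+|\log z|)$, which is integrable against $z^{s-1}dz$ on $(0,4\Lambda^2)$.

**(K5)** For $T\ge2$, let $D_T$ be the closed unit ball centred at $Te$. There is $c_0>0$, independent of $T$, such that $\inf_{D_T}Gg\ge c_0\inf_{D_T}g$ for all $g\ge0$.

This holds because $G\ge\Phi(4,4)$ on $D_T\times D_T$.

**Lemma 1.** *Assume (F). If $u\in C(H)$ is nonnegative and $u\ge G[f(u)]$, then $\sup_{T\ge2}\min_{D_T}u<\infty$.*

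*Proof.* If $\alpha=\min_{D_T}u\ge1$, then (K5) gives $\alpha\ge c_0f(1)\alpha^p$. This bounds $\alpha$. ∎

We call $(u,g)$ a *pair* if $u$ and $g$ are positive continuous functions on $H$ and $u=Gg$. For $h\ge0$ put
$$G^h(x,y)=\Phi\big(|x-y|^2,\,4(x_N+h)y_N\big).$$
By (K3), $G\le G^h\le(1+h/x_N)^sG$. The remainder mentioned above is the integral of $(G^h-G)g$.

## 3. Truncation with a remainder, and monotonicity

Write $x^\lambda=(x',2\lambda-x_N)$ and $u_\lambda(x)=u(x^\lambda)$.

**Lemma 2.** *Let $(u,g)$ be a pair, $x\in\Sigma_\lambda$ and $h=2(\lambda-x_N)$. Then*
$$u_\lambda(x)-u(x)\ge\int_H(G^h-G)(x,y)\,g(y)\,dy-\int_{\Sigma_\lambda}G^h(x,y)\,(g-g_\lambda)^+(y)\,dy.\tag{2}$$
*In particular, if $2\lambda\le\Lambda$, then*
$$(u-u_\lambda)^+(x)\le\int_{\Sigma_\lambda}k_\Lambda(x-y)\,(g-g_\lambda)^+(y)\,dy.\tag{3}$$

*Proof.* Put $t=x_N+h=2\lambda-x_N$ and
$$J(y)=G(x^\lambda,y)-G^h(x,y)=\Phi(|x^\lambda-y|^2,4ty_N)-\Phi(|x-y|^2,4ty_N).$$
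Then $u_\lambda(x)-u(x)=\int_H(G^h-G)g+\int_HJg$, and both integrals converge absolutely.

If $y_N\ge\lambda$, then $|x^\lambda-y|\le|x-y|$, so $J(y)\ge0$. If $y\in\Sigma_\lambda\setminus\{x\}$, then
$$|x^\lambda-y^\lambda|=|x-y|\le|x^\lambda-y|=|x-y^\lambda|,\qquad (y^\lambda)_N>y_N.$$
Hence (K1) gives $0\le-J(y)\le J(y^\lambda)$. Also $-J(y)\le G^h(x,y)$. Dropping the region $y_N\ge2\lambda$ and pairing $y$ with $y^\lambda$, we obtain
$$\int_HJg\ge\int_{\Sigma_\lambda}(-J)(g_\lambda-g)\ge-\int_{\Sigma_\lambda}G^h\,(g-g_\lambda)^+ .$$
This proves (2).

For (3), drop the first integral in (2) and use $G^h(x,y)\le k_\Lambda(x-y)$ for $y\in\Sigma_\lambda$. ∎

The remainder gives a gap that is uniform in $x'$. This compensates for the unboundedness of the strip.

**Lemma 3.** *Let $(u,g)$ be a pair of strip-bounded functions. Let $\mu>0$, and suppose that $g_\mu\ge g$ in $\Sigma_\mu$. For $\varepsilon>0$ set*
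$$A_\varepsilon=\{x:\ \varepsilon\le x_N\le\mu-\varepsilon,\ u(x)\ge\varepsilon\}.$$
*Then there is $\varepsilon'>0$ such that $u_\lambda>u$ on $A_\varepsilon$ for all $\lambda\in(\mu,\mu+\varepsilon']$.*

*Proof.* Let $\Lambda=2\mu+2$, and let $M$ bound $u$ and $g$ on $\Sigma_\Lambda$. Put $\omega(r)=M\int_{|\xi|<r}k_\Lambda$. Then $\omega(r)\to0$ as $r\to0$, and
$$\int_{H\cap B_r(z)}G(z,y)g(y)\,dy\le\omega(r)\qquad(z\in\Sigma_{2\mu},\ r\le1).\tag{4}$$

Fix $r\le1$ with $\omega(r)\le\varepsilon/2$. Let $x\in A_\varepsilon$ and $h=2(\mu-x_N)$. If $|y-x|\ge r$, then
$$4(x_N+h)y_N\le8\mu(\mu+|x-y|)\le C(\mu,r)|x-y|^2 .$$
Integrating the lower bound in (K3) with respect to $\log b$, we find $\sigma>0$, independent of $x$ and of such $y$, with
$$G^h(x,y)\ge(1+h/x_N)^\sigma G(x,y)\ge(1+\varepsilon/\mu)^\sigma G(x,y).$$
By (4), $\int_{H\setminus B_r(x)}G(x,y)g(y)\,dy\ge\varepsilon/2$. So (2) gives
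$$u_\mu-u\ge\frac\varepsilon2\big((1+\varepsilon/\mu)^\sigma-1\big)>0\quad\text{on }A_\varepsilon.\tag{5}$$

Now let $\ell=2(\lambda-\mu)\in(0,1]$ and $z=x^\mu$, so that $x^\lambda=z+\ell e$. If $|y-z|\ge\sqrt\ell$, then $|x^\lambda-y|\le(1+\sqrt\ell)|z-y|$. For these $y$, (K1) and (K2) give $G(z,y)\le(1+\sqrt\ell)^NG(x^\lambda,y)$. Together with (4), this yields
$$u_\mu(x)-u_\lambda(x)\le\omega(\sqrt\ell)+M\big((1+\sqrt\ell)^N-1\big).$$
The right side is independent of $x$ and tends to $0$ with $\ell$. The lemma now follows from (5). ∎

**Proposition 4.** *Assume (F). If $(u,f(u))$ is a pair and $u$ is strip-bounded, then $u$ is monotone.*

*Proof.* Let
$$\mu=\sup\{\ell\ge0:\ u_\lambda\ge u\text{ in }\Sigma_\lambda\text{ for all }0<\lambda\le\ell\}.$$
It suffices to show that $\mu=\infty$. Suppose that $0\le\mu<\infty$. If $\mu>0$, continuity gives $u_\mu\ge u$ in $\Sigma_\mu$, and hence $f(u_\mu)\ge f(u)$ there. Put
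$$\Lambda=2\mu+2,\qquad M=\sup_{\Sigma_\Lambda}u,\qquad L(r)=\max_{[0,r]}f',$$
$$S_\varepsilon=\{|y_N|<\varepsilon\}\cup\{|y_N-\mu|<\varepsilon\}.$$

Consider the bounded truncation $W=(u-u_\lambda)^+\mathbf 1_{\Sigma_\lambda}$. Given $\varepsilon\in(0,1)$, for all $\lambda\in(\mu,\mu+\varepsilon)$ close enough to $\mu$ we have
$$\{W>0\}\subset\{u<\varepsilon\}\cup S_\varepsilon.\tag{6}$$
This is trivial if $\mu=0$, and it follows from Lemma 3 if $\mu>0$.

In $\Sigma_\lambda$ we have $(f(u)-f(u_\lambda))^+\le L(u)W$. So (3) and (6) give
$$\|W\|_\infty\le\Big[L(\varepsilon)\|k_\Lambda\|_1+L(M)\sup_x\int_{S_\varepsilon}k_\Lambda(x-y)\,dy\Big]\|W\|_\infty.\tag{7}$$
As $\varepsilon\to0$, the first term in the bracket tends to $0$ because $f'(0)=0$. The second tends to $0$ because $\xi_N\mapsto\int k_\Lambda\,d\xi'$ is integrable on $\mathbb R$.

Fix $\varepsilon$ so that the bracket is less than $1$. Then $W\equiv0$ for all $\lambda>\mu$ close to $\mu$. This contradicts the definition of $\mu$. ∎

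## 4. The remainder forces growth

No boundedness is assumed in Lemmas 5 and 6. For a positive, continuous, monotone function $w$ on $H$, define
$$Q_w(x)=\liminf_{h\downarrow0}\frac{x_N}h\log\frac{w(x+he)}{w(x)}\in[0,\infty].$$
This is a Borel function, and it equals $x_N\partial_Nw/w$ wherever that derivative exists. Also put
$$\delta(x,y)=\frac{|x-y|}{|\bar x-y|},\qquad\bar x=(x',-x_N).$$
Note that $|\bar x-y|^2=|x-y|^2+4x_Ny_N$.

**Lemma 5.** *Let $(u,g)$ be a pair of monotone functions.*

*(i) $Q_u$ is bounded away from $0$ on each compact subset of $H$.*

*(ii) Suppose that $d:=4(Q_u(x)/s)^{1/N}\le\frac12$. Then there is $y\in H$ with*
$$|y-x|\le d\,x_N,\qquad Q_g(y)\le(1+d)\,Q_u(x).$$

*Proof.* Fix $x$ and consider the probability measure
$$dP_x(y)=\frac{G(x,y)g(y)}{u(x)}\,dy\quad\text{on }H.$$
Restrict the integral defining $u(x+he)$ to $\{y_N>h\}$, translate, and use (K1). This gives
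$$u(x+he)\ge\int_HG(x+he,y+he)\,g(y+he)\,dy\ge\int_HG^h(x,y)\,g(y+he)\,dy.$$
Divide by $u(x)$ and apply Jensen's inequality:
$$\log\frac{u(x+he)}{u(x)}\ge\int_H\Big[\log\frac{G^h(x,y)}{G(x,y)}+\log\frac{g(y+he)}{g(y)}\Big]dP_x(y).$$
Both logarithms in the integrand are nonnegative. By (K3) with $a=|x-y|^2$ and $b=4x_Ny_N$,
$$\lim_{h\downarrow0}\frac{x_N}h\log\frac{G^h(x,y)}{G(x,y)}=\frac{b\,\partial_b\Phi}{\Phi}\ge s\,\delta(x,y)^N\qquad(y\ne x).$$
Multiplying by $x_N/h$ and applying Fatou's lemma, we obtain the central inequality
$$\boxed{\;Q_u(x)\ge\int_H\Big[s\,\delta(x,y)^N+\frac{x_N}{y_N}\,Q_g(y)\Big]dP_x(y).\;}\tag{8}$$

(i) Given a compact set $K\subset H$, choose a closed ball $B\subset H\setminus K$. By (8),
$$Q_u(x)\ge s\int_B\delta(x,y)^N\,\frac{G(x,y)g(y)}{u(x)}\,dy.$$
The integrand is positive and continuous on $K\times B$, which proves (i).

(ii) Since $P_x$ is a probability measure and $Q_u(x)<\infty$, there is $y\in H$ at which the bracket in (8) is at most $Q_u(x)$. At this point,
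$$\delta:=\delta(x,y)\le\frac d4\le\frac18,\qquad Q_g(y)\le\frac{y_N}{x_N}\,Q_u(x).$$
From $|x-y|=\delta|\bar x-y|\le\delta(2x_N+|x-y|)$ we get $|x-y|\le4\delta x_N\le d\,x_N$. In particular $y_N/x_N\le1+d$. ∎

The next lemma is a point-selection argument, in the spirit of Ekeland's principle and of the doubling lemma of Poláčik, Quittner and Souplet [PQS].

**Lemma 6.** *Let $Q:H\to(0,\infty]$ be bounded away from $0$ on compact sets. Let $\theta\in(0,1)$ and $C,\gamma>0$, with $C\gamma^{1/N}\le\frac12$. Suppose that for every $x$ with $Q(x)<\gamma$ there is $y\in H$ with*
$$|y-x|\le C\,Q(x)^{1/N}x_N,\qquad Q(y)\le\theta\,Q(x).$$
*Then $Q\ge\gamma$ in $H$.*

*Proof.* Suppose that $Q(x^{(0)})<\gamma$. Iterating the hypothesis gives points $x^{(j)}\in H$ with
$$Q(x^{(j)})<\theta^j\gamma,\qquad|x^{(j+1)}-x^{(j)}|\le d_j\,x^{(j)}_N,\qquad d_j=\tfrac12\theta^{j/N}.$$
Since $\sum d_j<\infty$, all the heights $x_N^{(j)}$ lie between $x_N^{(0)}\prod_i(1-d_i)>0$ and $x_N^{(0)}\prod_i(1+d_i)<\infty$. Hence $\sum|x^{(j+1)}-x^{(j)}|<\infty$, and the sequence stays in a compact subset of $H$. But $Q(x^{(j)})\to0$, a contradiction. ∎

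**Proof of Theorem 2.** Suppose that $u\not\equiv0$. Since $G>0$, we have $u>0$ in $H$, so $(u,g)$ with $g=f(u)$ is a pair. By hypothesis or by Proposition 4, $u$ is monotone, and hence so is $g$. By (F),
$$\frac{g(y+he)}{g(y)}\ge\Big(\frac{u(y+he)}{u(y)}\Big)^p,\qquad\text{and therefore}\qquad Q_g\ge p\,Q_u .$$

Set
$$\gamma=s\Big(\frac{\min\{1,p-1\}}8\Big)^N.$$
If $Q_u(x)<\gamma$, then $d=4(Q_u(x)/s)^{1/N}\le\frac12\min\{1,p-1\}$. Lemma 5(ii) gives a point $y$ with $|y-x|\le d\,x_N$ and
$$Q_u(y)\le\frac{1+d}p\,Q_u(x)\le\frac{p+1}{2p}\,Q_u(x).$$
By Lemma 5(i), Lemma 6 applies with $C=4s^{-1/N}$ and $\theta=\frac{p+1}{2p}<1$. Thus $Q_u\ge\gamma$ in $H$.

For each $x'$, the continuous function $t\mapsto\log u(x',t)-\gamma\log t$ therefore has nonnegative lower right Dini derivative everywhere, so it is nondecreasing. Consequently
$$\min_{D_T}u\ge(T-1)^\gamma\min_{|x'|\le1}u(x',1)\longrightarrow\infty\qquad(T\to\infty).$$
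This contradicts Lemma 1. ∎

## 5. From the differential equation to the integral equation

Representation formulas of the following kind are known [FaW, CFY, RW]. We include proofs because our solutions may be unbounded.

**Lemma 7.** *Let $0<s\le1$ and $0\le g\in C(\overline H)$. Let $u\ge0$ solve $(-\Delta)^su=g$ in $H$ with zero Dirichlet data, in the sense of Section 1. Then $u=Gg+c\,x_N^s$ in $H$ for some constant $c\ge0$.*

*Proof.* Let $s=1$. The Riesz decomposition of nonnegative superharmonic functions gives $u=Gg+w$, with $w$ harmonic and $0\le w\le u$. A nonnegative harmonic function in $H$ that vanishes continuously on $\partial H$ is a multiple of $x_N$.

Now let $s<1$. Put $\rho_R(x)=2x_N-|x|^2/R$. The balls $U_R=B_R(Re)=\{\rho_R>0\}$ increase to $H$, and $\rho_R(x)\uparrow2x_N$. The classical Green–Poisson formula for a ball (M. Riesz; see [BGR, Bu]) states that, for $x\in U_R$,
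$$u(x)=\int_{U_R}\Phi\big(|x-y|^2,\rho_R(x)\rho_R(y)\big)g(y)\,dy+\rho_R(x)^sI_R(x),$$
where
$$I_R(x)=\int\frac{d\nu_R(y)}{|x-y|^N},\qquad d\nu_R=c_{N,s}\,|\rho_R(y)|^{-s}\,u(y)\,\mathbf 1_{H\setminus U_R}\,dy,\qquad c_{N,s}>0.$$
The first integral increases to $Gg(x)$. Hence $Gg\le u$, and
$$I_R(x)\to I(x):=\frac{u(x)-Gg(x)}{(2x_N)^s}\ge0.$$
It remains to show that $I$ is constant.

Fix $M>0$ and let $R\ge2M$. On $B_M(0)$ we have $\partial_N\rho_R\ge1$. On $B_M(0)\cap(H\setminus U_R)$ we have $|\rho_R|\le M^2/R$. Since $u$ is locally bounded, integrating first in $y_N$ gives
$$\nu_R(B_M(0))\le C_M\int_0^{M^2/R}r^{-s}\,dr\to0\qquad(R\to\infty).$$

Given $x,\tilde x\in H$ and $\theta>1$, choose $M$ so that $|x-y|^{-N}\le\theta|\tilde x-y|^{-N}$ for $|y|\ge M$. For large $R$, the support of $\nu_R$ stays a fixed positive distance from $x$. Therefore $I_R(x)\le\theta I_R(\tilde x)+o(1)$. Letting $R\to\infty$ and then $\theta\downarrow1$ gives $I(x)\le I(\tilde x)$. By symmetry, $I$ is constant. ∎

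**Proof of Theorem 1 for $0<s\le1$.** By Lemma 7, $u=G[f(u)]+c\,x_N^s$ with $c\ge0$. Lemma 1 forces $c=0$, and Theorem 2 applies. ∎

**Proof of Theorem 1 for $s=m\ge2$.** We first show that
$$\int_{H\cap B_R(0)}u\le CR^N\qquad(R\ge1).\tag{9}$$

Fix $\zeta_0\in C_c^\infty(H)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $[0,1]^{N-1}\times[1,2]$. Let $\zeta=\zeta_0(\cdot-z)$ with $z_N\ge0$, and fix an integer $\ell\ge2mp/(p-1)$. Then $|\Delta^m\zeta^\ell|\le C\zeta^{\ell-2m}\le C\zeta^{\ell/p}$. Since $u^p\le1+f(u)/f(1)$, the finite quantity $X=\int u^p\zeta^\ell$ satisfies
$$X\le C+C\int f(u)\zeta^\ell=C+C\int u\,(-\Delta)^m\zeta^\ell\le C+CX^{1/p},$$
with constants independent of $z$.

So the integrals of $u$ over axis-parallel unit cubes in $\{x_N\ge1\}$ are uniformly bounded. The same holds for unit cubes in $\overline{\Sigma_1}$, either by strip-boundedness or because $u(x)\le u(x+e)$. This proves (9).

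Fix $x\in H$. By Boggio's formula (see [GGS, RW]), $(-\Delta_y)^mG(x,\cdot)$ is the Dirac mass at $x$ in $H$. Moreover,
$$G(x,y)=\kappa(4x_Ny_N)^m\int_0^1\tau^{m-1}\big(|x-y|^2+4\tau x_Ny_N\big)^{-N/2}d\tau .$$
Hence $G(x,\cdot)$ is smooth in $\overline H\setminus\{x\}$, its derivatives of order less than $m$ vanish on $\partial H$, and
$$|D_y^kG(x,y)|\le C_{x,k}\,|y|^{m-N-k}\qquad(|y|\ge2|x|).$$

Let $\eta\in C_c^\infty(B_2(0))$ be radially nonincreasing, with $\eta=1$ on $B_1(0)$. For $R\ge2|x|$ put $\Psi_R(y)=\eta(y/R)G(x,y)$. Then $(-\Delta)^m\Psi_R$ is the Dirac mass at $x$ plus a function $E_R$. This function is supported in $\{R\le|y|\le2R\}$ and satisfies $|E_R|\le C_xR^{-N-m}$.

Apply Green's identity to $u$ and $\Psi_R$. Each boundary term contains a derivative of order at most $m-1$ of one of the two functions, so it vanishes. Using (9), we obtain
$$\int_H\Psi_R\,f(u)=u(x)+\int_HuE_R=u(x)+O(R^{-m}).$$
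By monotone convergence, $u=G[f(u)]$, and Theorem 2 applies. ∎

## 6. Proof of Theorem 3

Let $G_i$ and $k^{(i)}_\Lambda$ denote the kernels of order $s_i$. By Lemma 7,
$$u=G_1[v^p]+c_1x_N^{s_1},\qquad v=G_2[u^q]+c_2x_N^{s_2},\qquad c_1,c_2\ge0.$$
Put $\alpha_T=\min_{D_T}u$ and $\beta_T=\min_{D_T}v$. By (K5), $\alpha_T\ge c\beta_T^p$ and $\beta_T\ge c\alpha_T^q$. Since $pq>1$, it follows that
$$\sup_{T\ge2}\,(\alpha_T+\beta_T)<\infty.\tag{10}$$
In particular $c_1=c_2=0$. Suppose that the solution is nontrivial. Then both components are positive, and $(u,v^p)$ and $(v,u^q)$ are pairs of orders $s_1$ and $s_2$.

**Case (a).** Let $Q_u(x)<\gamma$, with $\gamma$ small. Apply Lemma 5(ii) to $(u,v^p)$ at $x$, noting that $Q_{v^p}=pQ_v$. We obtain $y$ with
$$|y-x|\le d_1x_N,\qquad Q_v(y)\le\frac{1+d_1}p\,Q_u(x).$$
If $\gamma$ is small enough, Lemma 5(ii) also applies to $(v,u^q)$ at $y$. We obtain $z$ with
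$$|z-y|\le d_2y_N,\qquad Q_u(z)\le\frac{(1+d_1)(1+d_2)}{pq}\,Q_u(x).$$
Here $d_1,d_2\le C_1Q_u(x)^{1/N}$, with $C_1=C_1(N,s_1,s_2,p)$. Since $y_N\le\frac32x_N$, we get $|z-x|\le3C_1Q_u(x)^{1/N}x_N$.

Fix $\theta\in(1/(pq),1)$. For $\gamma$ small enough, Lemma 6 applies and gives $Q_u\ge\gamma$ in $H$. As in the proof of Theorem 2, $\alpha_T\to\infty$. This contradicts (10).

**Case (b).** By symmetry we may assume $q>1$. Define $\mu$ as in Proposition 4, now requiring both $u_\lambda\ge u$ and $v_\lambda\ge v$. Suppose that $\mu<\infty$. Let $\Lambda=2\mu+2$, let $M$ bound $u$ and $v$ on $\Sigma_\Lambda$, and put
$$W_1=(u-u_\lambda)^+\mathbf 1_{\Sigma_\lambda},\qquad W_2=(v-v_\lambda)^+\mathbf 1_{\Sigma_\lambda}.$$

Given $\varepsilon\in(0,1)$, the inclusion (6) holds for $W_1$ whenever $\lambda>\mu$ is close enough to $\mu$. This is trivial if $\mu=0$, and otherwise follows from Lemma 3 applied to $(u,v^p)$. Applying (3) to each pair gives
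$$\|W_1\|_\infty\le pM^{p-1}\|k^{(1)}_\Lambda\|_1\,\|W_2\|_\infty,$$
$$\|W_2\|_\infty\le q\Big[\varepsilon^{q-1}\|k^{(2)}_\Lambda\|_1+M^{q-1}\sup_x\int_{S_\varepsilon}k^{(2)}_\Lambda(x-y)\,dy\Big]\|W_1\|_\infty .$$
For small $\varepsilon$, the product of the two coefficients is less than $1$. Then $W_1=W_2=0$ for all $\lambda>\mu$ close to $\mu$, contradicting the definition of $\mu$.

So $\mu=\infty$, both components are monotone, and case (a) applies. ∎
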